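\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\setenumerate{label=\textup{(\alph*)}, ref=(\alph*)}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kum}{Kum}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Wild ramification as a limit of tame ramification}
\author{Claude}
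\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a family of Galois coverings of a curve in characteristic $p$, new inertia groups can appear when branch points collide. We prove that Zariski--Nagata purity is the only constraint on this process: a $G$-covering is a limit of $G$-coverings with inertia in a given class of subgroups if and only if it is \'etale modulo the subgroup that this class generates. We deduce that an $\ell$-adic local system on a curve is a limit of tame local systems of the same rank if and only if its determinant is tame. The proof combines twisted forms of semistable curves with Zariski's connectedness theorem, applied to a Hurwitz curve in mixed characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $\overline X$ be a smooth projective $k$-variety and let $G$ be a finite group. By a \emph{$G$-covering} of $\overline X$ we mean a $G$-torsor, connected or not, over a dense open subset $X$. It is \emph{tame} in the sense of \cite{KS} if its pullback to every curve mapping to $X$ is tamely ramified at infinity. When $\overline X\setminus X$ is a normal crossings divisor, it suffices to inspect the inertia groups along its components. In general, tameness in codimension one is a weaker condition, see the examples in \cite{Schmidt,KS}. Wild ramification is always visible at some divisorial valuation (\cite{KS,HT}), but the center of this valuation may have higher codimension.

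For nilpotent $G$ this cannot happen (\cite[Prop.~1.10]{Schmidt}). Kindler \cite{Kindler} combined this fact with Temkin's uniformization theorem \cite{Temkin} to show that one partial compactification detects the tameness of all coverings whose group has a normal nilpotent subgroup of bounded index. The underlying reason is purity of the branch locus: if a covering is tame in codimension one, then its quotients of $p$-power degree are \'etale over $\overline X$. Resolution of singularities, for which see the recent announcements in \cite{PS}, is a way of avoiding boundaries without normal crossings. It does not tell us which ramification such a boundary can conceal.

We show here that, along a curve, it can conceal everything that purity allows. A \emph{class} is a nonempty set $\cC$ of subgroups of $G$ which is stable under conjugation and under passing to subgroups. A \emph{$\cC$-covering} is a $G$-covering whose inertia groups at all points of codimension one lie in $\cC$. Let $C$ be a smooth, connected, projective $k$-curve. We say that a $G$-covering $Y$ of $C$ is a \emph{limit of $\cC$-coverings} if there is a $\cC$-covering of the regular surface $C\times_k\Spec k[[s]]$ which is unramified along the special fiber and restricts to $Y$ on it.

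\begin{Theorem}\label{thm:main}
Let $G$ be a finite group, $\cC$ a class of subgroups, and $N\subseteq G$ the normal subgroup generated by the members of $\cC$. For a $G$-covering $Y$ of $C$, the following are equivalent:
\begin{enumerate}
\item $Y$ is a limit of $\cC$-coverings,
\item the $G/N$-covering $Y/N$ is \'etale over $C$.
\end{enumerate}
\end{Theorem}

For instance, if $G$ is a nonabelian simple group, then every $G$-covering, however wild, is a limit of tame $G$-coverings, and the inertia groups of the latter can be taken in the conjugates of any one nontrivial cyclic subgroup of order prime to $p$. For tame limits we can also allow infinite monodromy.

\begin{Theorem}\label{thm:ladic}
Let $\Gamma$ be a profinite group with finite Sylow $p$-subgroups. A $\Gamma$-covering of $C$ is a limit of tame $\Gamma$-coverings if and only if the induced covering under the largest pro-$p$ quotient of $\Gamma$ is \'etale over $C$.

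In particular, for $\ell\neq p$, a $\overline{\mathbb Q}_\ell$-local system on a dense open subset of $C$ is a limit of tame local systems of the same rank if and only if its determinant is tame.
\end{Theorem}

\begin{Example}
A nontrivial Artin--Schreier sheaf $\mathcal L$ on the affine line is not a limit of tame local systems, but $\mathcal L\oplus\mathcal L^{-1}$ is, and so are the Kloosterman sheaves of rank at least $2$. Theorem \ref{thm:ladic} is thus a characteristic $p$ counterpart of the confluence of regular singular points into an irregular one (cf.\ \cite{Ramis}).
\end{Example}

Theorem \ref{thm:main} determines the exact scope of the purity argument of Schmidt and Kindler. It also solves a Grunwald problem in which the auxiliary ramification is prescribed.

\begin{Corollary}\label{cor:nilpotent}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has a normal subgroup of order prime to $p$ and of $p$-power index,
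\item every $G$-covering of a smooth projective $k$-variety which is tamely ramified in codimension one is tame.
\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{cor:grunwald}
Assume that $\cC$ generates the finite group $G$. Let $x_1,\dots,x_n\in C$ be distinct closed points, and let $T_i$ be a $G$-torsor over the local field of $C$ at $x_i$. Then there is a connected $G$-covering of $C$ which induces $T_i$ at $x_i$ for every $i$, and whose inertia groups at all other points lie in $\cC$.
\end{Corollary}

The closest earlier result that I know of is Garuti's theorem \cite{Garuti} that every Galois covering of curves lifts to characteristic $0$ if the special fiber is allowed to be singular. Our families are of the same kind: the genus of the covering is not preserved, and we give no bound on the number of branch points.

To prove Theorem \ref{thm:main}, we call an element of $G$ removable if ramification of this type can be traded for ramification in $\cC$, and we show that the removable elements form a subgroup. Gluing along annuli and passing through characteristic $0$ are methods from the proof of Abhyankar's conjecture by Raynaud \cite{Raynaud} and Harbater \cite{Harbater94}. We also use that a fixed point provides rational points on all twisted forms of a curve, an idea familiar from essential dimension (cf.\ \cite{RV}), and the branch cycles that Fried \cite{Fried} calls Harbater--Mumford representatives.

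Section \ref{sec:annuli} collects facts about gluing and approximation. Removable groups are introduced in Section \ref{sec:removable}, and in Section \ref{sec:degenerations} we show that removability survives degeneration. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:proof}, and Theorem \ref{thm:ladic} in Section \ref{sec:profinite}.

\section{Coverings of annuli}\label{sec:annuli}

Throughout, $\Gamma$ is a profinite group, possibly finite, and $\cC$ is a class of closed subgroups of $\Gamma$. The letter $K$ denotes a finite extension of $k((s))$, and \emph{enlarging $K$} means replacing it by a finite extension. Every such field is again a field of Laurent series over $k$.

\begin{Definition}
Let $X$ be a regular integral scheme.
\begin{enumerate}
\item A \emph{$\Gamma$-covering} of $X$ is a $\Gamma$-torsor over a dense open subset $U$, i.e.\ a compatible system of torsors over $U$ under the finite quotients of $\Gamma$. It corresponds to a continuous homomorphism $\pi_1(U)\to\Gamma$. Coverings which agree on a smaller open subset are identified.
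\item Its \emph{inertia group} at a point of codimension one is the image of the corresponding inertia subgroup, taken up to conjugation. The notions of \emph{$\cC$-covering} and of \emph{limit} are as in the introduction. For a curve, \emph{tame} refers to the class of closed subgroups of order prime to $p$.
\item For a closed subgroup $H\subseteq\Gamma$, an $H$-covering $Y$ \emph{induces} the $\Gamma$-covering $Y\times^H\Gamma$.
\end{enumerate}
\end{Definition}

If $X$ is a smooth $K$-curve and $\Gamma$ is finite, the inertia groups are the stabilizers of the geometric points of the normalization of $X$ in the covering. They do not change when $K$ is enlarged, and each of them is an extension of a cyclic group of order prime to $p$ by a $p$-group.

Let $r>0$ be a real number of which no positive power lies in $|K^\times|$. We write $\xi=\xi_r$ for the point of the Berkovich line given by the absolute value $|\sum a_it^i|=\max|a_i|r^i$ on $K(t)$, and $\cH(\xi)$ for the completion of $K(t)$ at $\xi$. Its residue field is $k$. The annuli $r_1<|t|<r_2$ with $r_1<r<r_2$ form a basis of neighborhoods of $\xi$. Taking the fiber at $\xi$ is an equivalence from germs of finite \'etale coverings at $\xi$ to finite \'etale $\cH(\xi)$-algebras (\cite[Thm.~3.4.1 and \S3.6]{Berkovich93}). We therefore regard a torsor under a finite group over $\cH(\xi)$ as a covering defined near $\xi$.

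\begin{Remark}[Gluing]\label{rem:gluing}
Let $X$ be a smooth projective $K$-curve, and identify an open disc in $X^{\mathrm{an}}$ with a disc $|t|<r_0$, where $r_0>r$. Let $Y$ be a $\Gamma$-covering of $X$ and $Z$ a $\Gamma$-covering of $\PP^1_K$, and assume that they are \'etale and isomorphic over an annulus $r_1<|t|<r_2$ around $\xi_r$. Then there is a $\Gamma$-covering of $X$ which equals $Z$ on $|t|<r_2$ and equals $Y$ outside $|t|\le r_1$. Indeed, for each finite quotient of $\Gamma$ one glues the two finite analytic coverings and applies GAGA (\cite[\S3.4]{Berkovich90}).
\end{Remark}

The next lemma is a form of a well-known property of $p$-groups in characteristic $p$, compare \cite{Harbater00}.

\begin{Lemma}\label{lem:approx}
Let $F$ be a field of characteristic $p$, and let $F_1,\dots,F_n$, $n\geq0$, be its completions at pairwise inequivalent nontrivial absolute values. Let $G$ be a finite group with a normal $p$-subgroup $P$. Let $\beta:\Gal_F\to G/P$ be a continuous homomorphism, and let $\alpha_i:\Gal_{F_i}\to G$ be lifts of its restrictions. Then $\beta$ has a lift $\alpha:\Gal_F\to G$ whose restriction to $\Gal_{F_i}$ is $P$-conjugate to $\alpha_i$ for every $i$.
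\end{Lemma}

\begin{proof}
We use induction on $|P|$. Let $M\subseteq P$ be a minimal normal subgroup of $G$. It is an $\mathbb F_p$-vector space. By induction, after replacing the $\alpha_i$ by $P$-conjugates, $\beta$ lifts to a homomorphism $\bar\alpha:\Gal_F\to G/M$ whose restrictions are the $\alpha_i$ modulo $M$. As $\Gal_F$ has $p$-cohomological dimension at most $1$ (\cite[II, \S2.2]{Serre}), $\bar\alpha$ lifts to some $\alpha_0:\Gal_F\to G$. Each $\alpha_i$ differs from $\alpha_0$ by a cocycle with values in the Galois module $M$. It thus suffices to show that
\[H^1(F,M)\to\prod_iH^1(F_i,M)\]
is surjective.

Let $V$ be the vector group over $F$ obtained from $M\otimes_{\mathbb F_p}F^{\mathrm{sep}}$ by Galois descent. The map $m\otimes x\mapsto m\otimes(x^p-x)$ defines an \'etale isogeny $\wp:V\to V$ with kernel $M$. Hence $H^1(F_i,M)=V(F_i)/\wp V(F_i)$, and likewise for $F$. As $\wp V(F_i)$ is open in $V(F_i)$, surjectivity follows from weak approximation.
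\end{proof}

\begin{Lemma}\label{lem:extend}
Let $H$ be a finite group. Every $H$-torsor over $\cH(\xi)$ is the fiber at $\xi$ of an $H$-covering of $\PP^1_K$.
\end{Lemma}

\begin{proof}
We may assume that the torsor is connected. Since the residue field of $\cH(\xi)$ is algebraically closed, $H$ has a normal $p$-subgroup $P$ such that $H/P$ is abelian of order prime to $p$. The induced $H/P$-torsor is obtained by extracting roots of elements of $\cH(\xi)^\times$, and these can be chosen in the dense subfield $K(t)$. Now apply Lemma \ref{lem:approx}.
\end{proof}

\section{Removable inertia groups}\label{sec:removable}

\begin{Definition}\label{defn:removable}
A finite subgroup $H\subseteq\Gamma$ is \emph{removable} if the following holds for every $K$, every $\xi=\xi_r$ and every $H$-torsor $T$ over $\cH(\xi)$: after enlarging $K$, there is a $\cC$-covering of $\PP^1_K$ which is isomorphic to $T\times^H\Gamma$ near $\xi$. An element of finite order is \emph{removable} if it generates a removable subgroup.
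\end{Definition}

Subgroups and conjugates of removable groups are removable. By Lemma \ref{lem:extend}, so are the finite members of $\cC$. The terminology is explained by the following lemma.

\begin{Lemma}\label{lem:remove}
Let $Y$ be a $\Gamma$-covering of a smooth projective $K$-curve $X$, and let $x\in X(K)$. Assume one of the following.
\begin{enumerate}
\item\label{item:induced} On a punctured neighborhood of $x$, the covering $Y$ is induced from a removable subgroup.
\item\label{item:finite} $Y$ is induced from a finite subgroup, and its inertia group at $x$ is removable.
\end{enumerate}
Then, after enlarging $K$, one can modify $Y$ inside an arbitrarily small disc around $x$ so that all inertia groups in this disc lie in $\cC$.
\end{Lemma}

\begin{proof}
In case \ref{item:induced}, choose a local parameter $t$ at $x$ and a small $r$. Definition \ref{defn:removable} provides a $\cC$-covering of $\PP^1_K$ which is isomorphic to $Y$ near $\xi_r$, and we apply Remark \ref{rem:gluing}. In case \ref{item:finite}, enlarge $K$ so that the points of the finite covering above $x$ are rational. Over a small disc, this covering is a disjoint union of neighborhoods of these points, so it is induced from the stabilizer of one of them. Hence \ref{item:induced} holds.
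\end{proof}

\begin{Remark}\label{rem:criterion}
To show that $H$ is removable, it is therefore enough to do the following for every $T$. After enlarging $K$, find a finite group $G$ with $H\subseteq G\subseteq\Gamma$ and a $G$-covering of $\PP^1_K$ which has fiber $T\times^HG$ at $\xi$ and has removable inertia groups. One then applies Lemma \ref{lem:remove} at all branch points, using disjoint discs which stay away from $\xi$.
\end{Remark}

\begin{Lemma}\label{lem:solvable}
Let $H\subseteq\Gamma$ be a finite subgroup.
\begin{enumerate}
\item\label{item:product} If $H=QP$, where $P$ is a normal $p$-subgroup and both $P$ and $Q$ are removable, then $H$ is removable.
\item\label{item:elements} If $H$ is an extension of a cyclic group by a $p$-group and all elements of $H$ are removable, then $H$ is removable.
\end{enumerate}
\end{Lemma}

\begin{proof}
\ref{item:product} Let $T$ be an $H$-torsor over $\cH(\xi)$. By Lemma \ref{lem:extend}, $T/P$ extends to an $H/P$-covering of $\PP^1_K$. The map $Q\to H/P$ is surjective and its kernel is a $p$-group. By Lemma \ref{lem:approx} with $n=0$, the local homomorphism to $H/P$ at each branch point thus lifts to $Q$. We apply Lemma \ref{lem:approx} to $K(t)$, prescribing these lifts at the branch points and $T$ at $\xi$. Every inertia group of the resulting $H$-covering lies in $P$ or in a conjugate of $Q$, and Remark \ref{rem:criterion} applies.

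\ref{item:elements} By \ref{item:product} we may assume that $H$ is a $p$-group. Let $Q$ be a maximal removable subgroup of $H$, and let $Q'$ be its normalizer in $H$. If $Q'\neq H$, then some $h\in H\setminus Q'$ normalizes $Q'$. The group $hQh^{-1}$ is then contained in $Q'$ and different from $Q$, and $(hQh^{-1})Q$ is removable by \ref{item:product}. This contradicts maximality, so $Q$ is normal. Again by \ref{item:product}, $\langle h\rangle Q$ is removable for every $h\in H$. Hence $Q=H$.
\end{proof}

\section{Degenerations}\label{sec:degenerations}

In this section we show that the stabilizers which appear when a covering degenerates in characteristic $p$ consist of removable elements, provided that the original ones do.

\begin{Proposition}\label{prop:degeneration}
Let $R=k[[s]]$, and let $\cZ$ be a projective semistable $R$-curve whose generic fiber $Z$ is smooth and geometrically connected. Let a finite subgroup $D\subseteq\Gamma$ act on $\cZ$ over $R$, and assume that
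\begin{enumerate}
\item the kernel $P$ of the action is a $p$-group,
\item $Z/D$ is a projective line,
\item\label{item:generic} every element of $D$ which fixes a geometric point of $Z$ is removable.
\end{enumerate}
Then every $g\in D$ which fixes a closed point of the special fiber is removable.
\end{Proposition}

\begin{proof}
Put $H=\langle g\rangle$. We first arrange that $H$ stabilizes a component $E$ of the special fiber and fixes a point of its normalization $\widetilde E$. This is automatic unless the given fixed point is a node whose branches are interchanged by $g$. In that case, after a ramified quadratic extension of $R$, the node has an equation $xy=s^{2j}$. Blowing up the $H$-stable ideal $(x,y,s^j)$ gives a semistable model with an action of $H$. The new component is a projective line, so $g$ has a fixed point on it. From now on we use only the action of $H$ on $\cZ$ and the action of $D$ on $Z$.

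Let $K$, $\xi$ and an $H$-torsor $T$ over $\cH=\cH(\xi)$ be given. For a scheme $S$ over $k$ with an action of $H$, write $S^T=(S\times_kT)/H$ for the twisted form. Then $\cZ^T$ is a scheme over $\Lambda=R\otimes_k\cH$, which becomes isomorphic to $\cZ\otimes_k\cH$ after a finite \'etale base change. Let $\pi$ be a uniformizer of $K$. Consider the continuous $k$-homomorphisms
\[\iota_m:R\to K,\ s\mapsto\pi^m\quad(m\geq1),\qquad \iota_\infty:R\to K,\ s\mapsto0,\]
and extend them to $\cH$-linear homomorphisms $\Lambda\to\cH$. For every $\lambda\in\Lambda$, the sequence $\iota_m(\lambda)$ converges to $\iota_\infty(\lambda)$.

The fixed point on $\widetilde E$ gives a rational point on the smooth $\cH$-curve $\widetilde E^T$. As $\cH$ is complete, this curve has infinitely many rational points. Only finitely many of them lie over nodes of the special fiber. Hence the fiber of $\cZ^T$ at $\iota_\infty$ has an $\cH$-point at which $\cZ^T$ is smooth over $\Lambda$. Near this point, $\cZ^T$ is given by finitely many equations over $\Lambda$ with an invertible Jacobian minor. By Hensel's lemma, the fiber at $\iota_m$ also has an $\cH$-point if $m$ is large. We fix such an $m$.

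Let $Z_m$ be the $K$-curve obtained from $Z$ by base change along $\iota_m$. It is a $D/P$-covering of $\PP^1_K$, and the fiber of $\cZ^T$ at $\iota_m$ is the twist of $Z_m\otimes_K\cH$ by $T$. This twist is a smooth curve with an $\cH$-point, hence with infinitely many, and it is finite and generically \'etale over $\PP^1_\cH$. By the implicit function theorem, the images of its $\cH$-points fill a nonempty open subset of $\PP^1(\cH)$. This subset contains a nonconstant function $\varphi\in K(t)$.

An $\cH$-point of the twist above $\varphi$ is an $H$-equivariant map from $T$ to the fiber of $Z_m$ at $\varphi\in\PP^1(\cH)$. Regarding $\varphi$ as a morphism $\PP^1_K\to\PP^1_K$, we conclude that the $D/P$-covering $\varphi^*Z_m$ has fiber $T\times^H(D/P)$ at $\xi$. By Lemma \ref{lem:approx}, it lifts to a $D$-covering of $\PP^1_K$ with fiber $T\times^HD$ at $\xi$.

Let $I\subseteq D$ be an inertia group of this lift. Its image in $D/P$ lies in an inertia group of $Z_m$, so $I$ fixes a geometric point of $Z$. By \ref{item:generic}, all elements of $I$ are removable, and by Lemma \ref{lem:solvable}, so is $I$. Remark \ref{rem:criterion} now shows that $H$ is removable.
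\end{proof}

\section{Applying Zariski's connectedness theorem}\label{sec:proof}

The following proposition is the central step.

\begin{Proposition}\label{prop:subgroup}
The removable elements of a finite subgroup $G\subseteq\Gamma$ form a subgroup.
\end{Proposition}

\begin{proof}
Let $a,b\in G$ be removable. We have to show that $ab$ is removable, and we may assume that $G=\langle a,b\rangle$ and $a,b\neq1$.

\emph{Step 1: a family in mixed characteristic.} By Riemann's existence theorem, there is a connected $G$-covering of $\PP^1_{\mathbb C}$ with branch cycles $(a^{-1},a,b,b^{-1})$. Moving the four branch points, we obtain a family of $G$-coverings over a smooth, geometrically connected curve $M$, which is defined over a number field and finite over $M_{0,4}$. After replacing $M$ by a finite covering, we mark all points above the branch points. The stable limits at the cusps of $M$ are admissible coverings of a union of two lines, and they can be read off from the branch cycles (see \cite{BR}). We need two of them.
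\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{item:cusp1} The first two branch points collide. The components above one line have stabilizers conjugate to $\langle a\rangle$, and those above the other line have stabilizers conjugate to $\langle b\rangle$. Every node joins a component of the first kind to one of the second kind.
\item\label{item:cusp2} The second and third branch points collide. Then there is a node which is fixed by $ab$.
\end{enumerate}

Let $W$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$, whose fraction field $L$ contains the number field above. The stack of stable marked curves of a given type is proper and is covered by a projective scheme (\cite[2.24]{deJong}). Hence, after a finite extension of $L(M)$, our family extends to a stable marked curve $\cY\to B$, where $B$ is a normal integral scheme which is projective and flat of relative dimension one over $W$. The action of $G$ extends to $\cY$, because schemes of isomorphisms between stable marked curves are finite and $B$ is normal. The generic fiber of $B$ has closed points $\beta_1,\beta_2$ whose geometric fibers are the curves \ref{item:cusp1} and \ref{item:cusp2}. By Zariski's connectedness theorem, the special fiber $B_0$ of $B$ is a connected curve.

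Let $\Sigma\subseteq B$ be the image of the union of the fixed schemes $\cY^g$, where $g$ runs through the elements of $G$ which are not removable. This is a closed subset. We will show that $\Sigma\cap B_0=\emptyset$. As $B$ is proper over $W$, it follows that $\Sigma$ is empty. In particular $\beta_2\notin\Sigma$, so $ab$ is removable.

We use the following observation, which is clear from the local equation $xy=c$. A point in the special fiber of a semistable curve over a complete discrete valuation ring is either a normal point of the total space, and then lies on only one of its irreducible components, or the specialization of exactly one node of the generic fiber.

\emph{Step 2: $B_0$ is not contained in $\Sigma$.} Pull $\cY$ back to a complete discrete valuation ring finite over the closure of $\beta_1$, chosen so that the components of the generic fiber are geometrically irreducible. Suppose that $g$ fixes a point of the special fiber. By the observation, $g$ stabilizes a component or a node of the curve \ref{item:cusp1}. In the second case it stabilizes both components through the node, since they are of different kinds. So $g$ lies in a conjugate of $\langle a\rangle$ or of $\langle b\rangle$, and it is removable. Thus the specialization of $\beta_1$ does not lie in $\Sigma$.

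\emph{Step 3: an irreducible component $\Delta$ of $B_0$ which is not contained in $\Sigma$ is disjoint from $\Sigma$.} Let $\beta\in\Delta$ be a closed point. Choose a dominant morphism $\Spec R\to\Delta$, with $R\cong k[[s]]$, which sends the closed point to $\beta$. After a finite extension of $R$, the components of the generic fiber of $\cY_R$ are geometrically irreducible, and its nodes and their branches are rational. Since the generic point of $\Delta$ is not in $\Sigma$, every element with a geometric fixed point on this generic fiber is removable.

Let $g$ fix a closed point $z$ of the special fiber. If $z$ is the specialization of a node, then $g$ fixes this node and is removable. Otherwise $z$ is a normal point, and $g$ lies in the stabilizer $D$ of the unique irreducible component of $\cY_R$ through $z$. The normalization $\cZ$ of this component is a semistable $R$-curve with smooth, geometrically connected generic fiber $Z$, and $g$ fixes a point of its special fiber. We check the hypotheses of Proposition \ref{prop:degeneration}. The third one has just been noted.

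Suppose that $h\in D$ has order prime to $p$ and acts trivially on $Z$. Then $h$ acts trivially on a component of $\cY_\beta$. At a general closed point of this component, the completed local ring of $\cY$ is $\widehat\cO_{B,\beta}[[u]]$, and $h$ fixes $u$ modulo the maximal ideal of $\widehat\cO_{B,\beta}$. Averaging $u$ over $\langle h\rangle$ gives an invariant coordinate, so $h$ acts trivially on this ring. Since $\cY$ is integral and $G$ acts faithfully on it, $h=1$. So the kernel of the action of $D$ is a $p$-group.

Over the discrete valuation ring $\cO_{B,\Delta}$, the quotient $\cY/G$ is semistable (\cite[Ch.~10, Prop.~3.48]{Liu}) and its generic fiber has genus $0$. The geometric components of its special fiber are therefore rational. Geometrically, $Z/D$ is purely inseparable over one of them, so it is a smooth curve of genus $0$. After a finite extension of $R$ it is a projective line.

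Proposition \ref{prop:degeneration} shows that $g$ is removable. Hence $\beta\notin\Sigma$, which completes Step 3. As $B_0$ is connected, Steps 2 and 3 give $\Sigma\cap B_0=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quotient by $N$ of a $\cC$-covering of $C\times_k\Spec k[[s]]$ is unramified in codimension one. It is thus \'etale by the Zariski--Nagata theorem (\cite[X, Thm.~3.1]{SGA1}), and so is its restriction to $C$. Hence (a) implies (b).

Conversely, assume (b), so that all inertia groups of $Y$ lie in $N$. We take $\Gamma=G$. The members of $\cC$ are removable, so by Proposition \ref{prop:subgroup} all elements of $N$ are removable. By Lemma \ref{lem:solvable}, the inertia groups of $Y$ are removable. Apply Lemma \ref{lem:remove} to the constant covering $Y_K$ of $C_K$ at each branch point, with a disc contained in the residue disc of that point. After enlarging $K$, we obtain a $\cC$-covering $Y'$ of $C_K$.

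None of the discs contains the point of $C_K^{\mathrm{an}}$ defined by the special fiber of $C\times_k\Spec\cO_K$. So $Y'$ and $Y_K$ are isomorphic over the completion of $K(C)$ at this point. This means that $Y'$ is unramified along the special fiber and restricts to $Y$ on it. Since $\cO_K\cong k[[s]]$, we have proved (a).
\end{proof}

For $C=\PP^1_k$, the formal family can be replaced by a projective surface.

\begin{Proposition}\label{prop:ruled}
Let $Y$ be a $G$-covering of $\PP^1_k$ which satisfies the conditions of Theorem \ref{thm:main}. Then there is a $\PP^1$-bundle $\overline X$ over a smooth projective $k$-curve, and a $\cC$-covering of $\overline X$ which is unramified along one of the fibers and restricts to $Y$ on it.
\end{Proposition}

\begin{proof}
The normalization of $\PP^1_{k[[s]]}$ in the covering given by Theorem \ref{thm:main} descends, together with the action of $G$ and the open set over which it is a torsor, to a finitely generated $k[s]$-subalgebra $A\subseteq k[[s]]$. There is a nonzero $f\in A$ such that all stabilizers of geometric points over $A[1/f]$ lie in $\cC$. By Greenberg's approximation theorem \cite{Greenberg}, there is a $k[s]$-homomorphism from $A$ to the henselization of $k[s]_{(s)}$ which agrees with the inclusion modulo a power of $s$ that does not divide $f$. We obtain a smooth projective curve $B$, a point $b_0\in B$ and a $\cC$-covering of $\PP^1_{k(B)}$ which is unramified along $\PP^1\times\{b_0\}$ and restricts to $Y$ on it.

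Choose the coordinate $t$ on $\PP^1_k$ so that $t=0$ is not a branch point over $k(B)$. After replacing $B$ by a finite covering, the fiber over $t=0$ is a trivial torsor. Let $b\neq b_0$ be one of the finitely many points such that the covering is ramified along $\PP^1\times\{b\}$, and let $\pi_b$ be a uniformizer at $b$. Over the completion of $k(B)$ at $b$, the covering is trivial on the disc $|t|\le|\pi_b|^n$ for large $n$. We take for $\overline X$ the $\PP^1$-bundle which has fiber coordinate $t/\pi_b^n$ near each such $b$, and $t$ elsewhere. The covering is then unramified along every fiber.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nilpotent}]
Let $\cC$ be the class of subgroups of order prime to $p$, and let $N$ be the subgroup that it generates. Condition (a) says that $p$ does not divide $|N|$. If it holds, and $Y$ is tame in codimension one on $\overline X$, then $Y/N$ is \'etale over $\overline X$ by purity. On any curve, the inertia groups of $Y$ therefore lie in $N$, so $Y$ is tame. This is the argument of \cite{Schmidt,Kindler}.

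If $N$ has a subgroup of order $p$, apply Proposition \ref{prop:ruled} to the $G$-covering induced by $z^p-z=t$. We get a covering of a smooth projective surface which is tame in codimension one and wild on a curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:grunwald}]
We add auxiliary points $x_i$ and local torsors $T_i$, $i>n$, whose inertia groups run through all cyclic subgroups of $G$. Fix $r<1$ and an index $i$, and let $t$ be a local parameter at $x_i$. The torsor $T_i$ is induced from a connected $I_i$-torsor over $k((t))$, whose tame quotient is given by $t^{1/m}$ for some $m$. Choose $h\in K(t)$ close to $t$ at $t=0$ and close to $1$ at $\xi_r$. By Lemma \ref{lem:approx}, the covering given by $h^{1/m}$ lifts to an $I_i$-covering of $\PP^1_K$ which induces $T_i$ over $K((t))$ and is trivial near $\xi_r$. We glue these coverings into the trivial $G$-covering of $C_K$.

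As in the proof of Theorem \ref{thm:main}, all inertia groups are removable. We apply Lemma \ref{lem:remove} at every branch point other than $x_1,\dots,x_n$. If the discs are small enough, the covering still has geometric monodromy $I_i$ on some annulus around $x_i$ for each $i>n$. Its geometric monodromy group thus meets every conjugacy class of $G$, so it equals $G$ by Jordan's lemma.

This solves the problem over $K$. The isomorphisms with $T_1,\dots,T_n$ descend from the completions to the henselizations, and hence to punctured \'etale neighborhoods of the $x_i$. All data are therefore defined over a finitely generated $k$-subalgebra of $K$, and we specialize at a general $k$-point of its spectrum.
\end{proof}

\section{Profinite coverings}\label{sec:profinite}

We now assume that $\Gamma$ has finite Sylow $p$-subgroups and that $\cC$ is the class of closed subgroups of order prime to $p$. We write $O^p(\Gamma)$ for the closed subgroup generated by $\cC$, so that $\Gamma/O^p(\Gamma)$ is the largest pro-$p$ quotient of $\Gamma$. The reduction to finite groups rests on the following result.

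\begin{Theorem}[{Hyperfocal subgroup theorem, \cite[\S1.1]{Puig}, \cite[Lemma 2.2]{BCGLO}}]\label{thm:puig}
Let $S$ be a Sylow $p$-subgroup of a finite group $G$. Then $S\cap O^p(G)$ is generated by the commutators $[u,x]$, where $u$ lies in a subgroup $Q\subseteq S$ and $x$ is an element of order prime to $p$ normalizing $Q$.
\end{Theorem}

Let $J$ be a procyclic group of order prime to $p$, written as a quotient of $\varprojlim_{p\nmid m}\mu_m(k)$. For $h\in K(t)^\times$, extracting all roots of $h$ of order prime to $p$ defines a tame $J$-covering $\Kum(h)$ of $\PP^1_K$. On the set where $|h/h'-1|<1$, the binomial series gives a canonical isomorphism $\Kum(h)\cong\Kum(h')$.

\begin{Lemma}\label{lem:kummer}
Let $I=Q\rtimes J$, where $Q$ is a finite $p$-group, and let $J_0\subseteq J$ be the kernel of the action on $Q$. Let $Y$ be an $I$-covering near $\xi$ with $Y/Q\cong\Kum(f)$ for some $f\in K(t)^\times$. Let $\overline Z$ be an $I/J_0$-covering of $\PP^1_K$ which is isomorphic to $Y/J_0$ near $\xi$, and let $x_1,\dots,x_n$ be closed points at which $\overline Z/Q$ is unramified. Then, after enlarging $K$, the covering $\overline Z$ lifts to an $I$-covering $Z$ which is isomorphic to $Y$ near $\xi$ and is induced from $Q$ near each $x_j$. It is tame wherever $\overline Z$ is tame.
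\end{Lemma}

\begin{proof}
Put $m=[J:J_0]$. We have $\overline Z/Q\cong\Kum(h)/J_0$ for some $h\in K(t)^\times$. The given isomorphism near $\xi$ corresponds, modulo $Q$, to an $m$-th root $w\in\cH(\xi)$ of $f/h$. After enlarging $K$, the points $x_j$ are rational and $1/h$ has an $m$-th root $w_j$ in the completion of $K(t)$ at $x_j$. Choose $v\in K(t)$ close to $w$ and to all $w_j$, and replace $h$ by $hv^m$. Now $h(x_j)=1$, we have $|h/f-1|<1$ at $\xi$, and the given isomorphism agrees modulo $Q$ with the canonical one.

Since $I=(I/J_0)\times_{J/J_0}J$, the fiber product $Z=\overline Z\times_{\overline Z/Q}\Kum(h)$ is an $I$-covering which is isomorphic to $Y$ near $\xi$. Its quotient $Z/Q=\Kum(h)$ is trivial near $x_j$, so $Z$ is induced from $Q$ there. The last assertion holds because $J_0$ has order prime to $p$.
\end{proof}

\begin{Lemma}\label{lem:hyperfocal}
Every $p$-subgroup of $O^p(\Gamma)$ is removable.
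\end{Lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $\Gamma$, and choose an open normal subgroup $\Gamma_0$ with $S\cap\Gamma_0=1$. Then $\Gamma_0$ has order prime to $p$. For $Q\subseteq S$, the Frattini argument shows that the normalizer of $Q$ in $\Gamma$ surjects onto the normalizer of its image in $\Gamma/\Gamma_0$. Applying Theorem \ref{thm:puig} to $\Gamma/\Gamma_0$, we see that $S\cap O^p(\Gamma)$ is generated by elements $g=[u,x]$, where $u\in Q\subseteq S$, and $x$ normalizes $Q$ and topologically generates a group $J$ of order prime to $p$. By Proposition \ref{prop:subgroup} and Lemma \ref{lem:solvable}, it is enough to show that such an element $g$ is removable.

Let $T$ be a $\langle g\rangle$-torsor over $\cH(\xi)$, and put $I=Q\rtimes J\subseteq\Gamma$. In the finite group $I/J_0$, the element $g$ is a product of two elements of order prime to $p$. Apply Proposition \ref{prop:subgroup} with $I/J_0$ in the place of $\Gamma$. It shows that, after enlarging $K$, the torsor induced by $T$ extends to a tame $I/J_0$-covering of $\PP^1_K$. By Lemma \ref{lem:kummer} with $f=1$, this lifts to a tame $I$-covering which is isomorphic to $T\times^{\langle g\rangle}I$ near $\xi$.
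\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladic}]
Necessity follows from purity, as for Theorem \ref{thm:main}. Conversely, let $Y$ be a $\Gamma$-covering of $C$ whose inertia groups lie in $O^p(\Gamma)$. Let $x$ be a branch point with local parameter $t$, and write its inertia group as $I=Q\rtimes J$, where $Q$ is the wild inertia group. On the punctured residue disc of $x$, the constant covering $Y_K$ is induced from an $I$-covering $Y_x$ with $Y_x/Q=\Kum(t)$. Fix $\xi=\xi_r$ with $r<1$.

By Lemma \ref{lem:approx}, $\Kum(t)/J_0$ lifts to an $I/J_0$-covering $\overline Z$ of $\PP^1_K$ which is isomorphic to $Y_x/J_0$ near $\xi$, and which at $0$ and $\infty$ is induced from the subgroup $J/J_0$. The wild points $x_1,\dots,x_n$ of $\overline Z$ are thus different from $0$ and $\infty$, so $\overline Z/Q$ is unramified at them. Let $Z$ be the lift given by Lemma \ref{lem:kummer}, and glue it into $Y_K$ along an annulus around $\xi$. The group $Q$ is removable by Lemma \ref{lem:hyperfocal}, so Lemma \ref{lem:remove} applies at those $x_j$ which lie inside this annulus. Doing this for every branch point $x$, we obtain a tame $\Gamma$-covering of $C_K$ which differs from $Y_K$ only inside residue discs. As in the proof of Theorem \ref{thm:main}, it exhibits $Y$ as a limit of tame coverings.

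Finally, a $\overline{\mathbb Q}_\ell$-local system of rank $d$ comes from a $\Gamma$-covering with $\Gamma=\GL_d(\cO_E)$, for a finite extension $E/\mathbb Q_\ell$. This group has an open pro-$\ell$ subgroup, so its Sylow $p$-subgroups are finite. The subgroup $\SL_d(\cO_E)$ is generated by elementary matrices, each of which lies in a pro-$\ell$ subgroup. Hence the largest pro-$p$ quotient of $\Gamma$ is the $p$-primary part of $\cO_E^\times$, via the determinant. An inertia group has trivial image in this quotient if and only if the determinant is tame on it. This gives the second assertion.
\end{proof}

\end{document}
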